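\documentclass[11pt,a4paper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Optimal High-Probability Rates for\\ Heavy-Tailed Stochastic Convex Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
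Stochastic gradient methods are the standard way to solve convex learning problems. When the gradient noise has only a moment of order $p\in(1,2]$, guarantees at confidence $1-\delta$ are usually obtained by clipping gradients in Euclidean norm. The sharpest such bounds depend on $r+\sqrt r\log(1/\delta)$, where $r$ is the effective dimension of the noise, while in mean estimation the optimal quantity is $r+\log(1/\delta)$. We close this gap with two one-pass procedures that control the second moment of the accepted gradients in all directions at once. They attain the minimax optimal noise term for Lipschitz, smooth and strongly convex objectives, with universal constants and no additional logarithmic factor, and they tolerate corrupted oracle calls. For Lipschitz objectives and $T$ uncorrupted calls, we determine the full minimax rate whenever $\log(4/\delta)\le\sqrt T$ and $r+\log(4/\delta)\le T$.
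\end{abstract}

\section{Introduction}\label{sec:intro}

Stochastic convex optimization (SCO) \cite{RM51,NY83} is a basic model of learning from data. A convex function $f$ is accessible only through noisy subgradients, and the aim is to find a near-minimizer after $T$ oracle calls. Mean estimation, logistic regression, quantile regression and support vector machines are special cases.

Gradient noise is often heavy-tailed \cite{ZKV20}, and a guarantee is then needed for the single run that is actually performed. Suppose that the noise has $p$-th moment at most $\sigma^p$ in each direction and at most $(\sigma\sqrt r)^p$ in Euclidean norm, where $1<p\le2$. For $p=2$ and covariance $\Sigma$, one can take $\sigma^2=\|\Sigma\|$ and $\sigma^2r=\tr(\Sigma)$. Let $D$ bound the distance from the starting point to a minimizer. The best high-probability bounds known to us are for clipped stochastic gradient descent (SGD). They are due to Das et al.\ \cite{DNP24} for $p=2$, up to a $\log\log T$ term, and to Z.~Liu \cite{Liu25} for all $p$. Their noise term is
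\begin{equation}\label{eq:old}
\sigma D\left(\frac{r+\sqrt r\,\log(1/\delta)}{T}\right)^{1-1/p}.
\end{equation}

In mean estimation, by contrast, dimension and confidence enter additively \cite{LM19,CTBJ22}. For $p=2$ this is the sub-Gaussian rate of Lugosi and Mendelson. Whether the same is possible in SCO is left open by \cite{DNP24,Liu25}, and the difference amounts to a factor of up to $\sqrt r$ in the number of calls. Two difficulties stand in the way:
\begin{itemize}
\item \emph{Direction}: A large gradient does harm through its component along the line to the minimizer. That line is unknown, and a Euclidean norm does not distinguish it from the many harmless directions.
\item \emph{Sequential sampling}: The mean of the gradient changes with the query point, discontinuously if $f$ is nonsmooth. There is no large i.i.d.\ sample to which an optimal mean estimator could be applied.
\end{itemize}

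Our approach has a parallel in the work of D.~Liu and Weng \cite{LW26} on multi-task principal component analysis. They observe that a Huber-type center, which looks at each task through one norm, carries a dimension factor in its contamination error. They remove the factor by examining quadratic forms in every direction, using a grouped version of matrix depth \cite{CGR18}, inside a two-stage scheme that first finds a center and then thresholds the deviations from it. Gradient clipping is also a Huber-type rule, and confidence $1-\delta$ acts like contamination of $\log(1/\delta)$ calls. The factor $\sqrt r$ in \eqref{eq:old} is therefore analogous to theirs. We remove it sequentially, with a spectral barrier \cite{BSS12} in the place of depth. The contributions are the following.
\begin{itemize}
\item[1.] We give a one-pass procedure whose noise term is
\[
\sigma D\left(\frac{r+\log(1/\delta)+Q}{T}\right)^{1-1/p}
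\]
for Lipschitz and for smooth convex objectives, where $Q$ is the number of adversarially corrupted calls. Neither $\log(1/\delta)$ nor $Q$ is multiplied by a dimension factor.
\item[2.] For $G$-Lipschitz objectives, we give a second procedure that groups the calls in pairs and thresholds around a center. It has the same noise term, and it also attains the optimal noiseless term $GD/\sqrt T$ when $\log(4/\delta)+Q\le\sqrt T$.
\item[3.] We extend both procedures to strongly convex objectives, with no $\log\log T$ and no condition number in the noise term.
\item[4.] We prove matching lower bounds, and we identify the one Lipschitz regime in which a gap remains.
\end{itemize}

\subsection{Related Works}

\paragraph{Optimization under heavy-tailed noise.}
High-probability guarantees have been obtained by discarding gradients far from a reference gradient \cite{NNTJ19}, by clipping \cite{GDG20,SDG23,NNEN23}, and by confidence boosting \cite{DDXZ21}. These works use only a moment of the norm of the noise, which leads to the product $r\log(1/\delta)$. The same product appears for streaming estimation in \cite{TPBR22}. The refinement \eqref{eq:old} of \cite{DNP24,Liu25} is the closest earlier result. Lower bounds are also given in \cite{Liu25}. They match the upper bounds in expectation but not in high probability.

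\paragraph{Robust mean estimation.}
The sub-Gaussian rate was attained in \cite{LM19}, and in polynomial time in \cite{Hop20}. The case $p<2$ is treated in \cite{CTBJ22}, in terms of the ambient dimension. Spectral filters \cite{DKK16} handle heavy tails and contamination together \cite{HLZ20,DKP20}, and have recently been used to remove dimension factors in multi-task learning \cite{TLA26}. All of these methods work on a fixed sample. They can be applied to a fresh batch of gradients at each step, as in \cite{PSBR20}, but the resulting bound is governed by the batch size rather than by $T$. Estimating the objective uniformly does not help either, since uniform convergence in SCO is not dimension-free \cite{SSSS09}.

\paragraph{Barrier methods.}
The barrier technique was introduced in \cite{BSS12}. It was applied to random vectors in \cite{SV13} and to online row sampling in \cite{CMP16}. We use a log-determinant version to decide which gradients to keep. Separating the error into a part along the known displacement of the iterate and a part along one fixed unknown vector is also an existing device; see, for example, \cite{AAL18}.

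\subsection{Notations and Organization}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $\|z\|_N=(z^TNz)^{1/2}$ for $N\succeq0$. The closed ball with center $x$ and radius $D$ is $\mathbb B(x,D)$, and $\Pi_\Kc$ is the Euclidean projection onto $\Kc$. We put $a\wedge b=\min(a,b)$. The notation $a\lesssim b$ means $a\le Cb$ for a universal constant $C$, which depends neither on $p$ nor on the dimension.

Section \ref{sec:setup} states the model and Section \ref{sec:method} describes the first procedure. Section \ref{sec:theory} gives its rates and the lower bounds. Section \ref{sec:center} develops the centered procedure and treats strong convexity. Section \ref{sec:discussion} discusses limitations, and Section \ref{sec:proofs} contains all proofs.

\section{Problem setup}\label{sec:setup}

Let $f$ be convex on a closed convex set $\Xc\subseteq\R^d$, with a minimizer $x^*$ and minimum $f^*$. Let $\nabla f(x)$ be a fixed measurable choice of subgradient. We are given $x_1\in\Xc$ and $D>0$ with $\|x_1-x^*\|\le D$. A procedure makes at most $T$ adaptive oracle calls and returns $\hat x\in\Xc$.

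\begin{assumption}\label{as:noise}
The clean answer to a call at $x$ is $\nabla f(x)+\xi$. For some $p\in(1,2]$, $\sigma>0$ and $r\ge1$, the conditional law of $\xi$ given everything before the call satisfies
\[
\E\xi=0,\qquad \sup_{\|v\|=1}\E|\ip v\xi|^p\le\sigma^p,\qquad \E\|\xi\|^p\le(\sigma\sqrt r)^p.
\]
\end{assumption}

\begin{assumption}\label{as:adv}
An adversary sees the past and the current clean answer, and may replace that answer by any vector. It does so in at most $Q$ calls.
\end{assumption}

Assumption \ref{as:noise} is the noise model of \cite{Liu25}. The law of the noise may change from call to call. The usual heavy-tailed problem is the case $Q=0$. For $\delta\in(0,1)$, confidence and contamination will enter only through
\[
s=\log(4/\delta)+Q.
\]
Our target is the noise rate
\begin{equation}\label{eq:rate}
\Rc(T,s)=\sigma\left(\frac{r+s}{T}\right)^{1-1/p}+\sigma\sqrt{\frac rT}.
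\end{equation}
The second term is at most the first when $r\le T$. It is included so that the upper bounds need no restriction on $r$.

We call $f$ \emph{$G$-Lipschitz} if $\|\nabla f(x)\|\le G$ on $\Xc$. We call it \emph{$\beta$-smooth} if $\Xc=\R^d$ and $\nabla f$ is $\beta$-Lipschitz. The problem parameters are assumed known.

\section{Methodology}\label{sec:method}

We begin with an informal account of \eqref{eq:old} for $p=2$. Clipping at norm $\tau$ can create a bias of order $\sigma^2\sqrt r/\tau$ in a given direction. The analysis must also allow for about $s$ clipped gradients that point in the harmful direction, which costs $\tau s/T$. Balancing the two terms gives $\sigma(\sqrt r\,s/T)^{1/2}$. If the direction $x_t-x^*$ were known, we could threshold the component along it at a level $\rho$. The two terms would become $\sigma^2/\rho$ and $\rho s/T$, and $r$ would disappear from both.

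Now write $x_t-x^*=(x_t-x_1)+(x_1-x^*)$. The first vector is known, so it can be tested directly. The second is unknown but does not change with $t$. To protect it, it is enough that the accepted gradients have a small sum of squares along every fixed direction. We enforce this by keeping their second moment matrix $H$ below a barrier $uI$. Algorithm \ref{alg:dt} gives the resulting direction-wise thresholded SGD, which we call DT-SGD. We use the convention $0/0=0$.

\begin{algorithm}[h]
\caption{DT-SGD, with $n$ rounds and thresholds $\tau,\rho$}\label{alg:dt}
Set $\Kc=\Xc\cap\mathbb B(x_1,D)$, $H_0=0$, $V_0=0$ and $u=s\rho^2$.\\
\For{$t=1,\dots,n$}{
Call the oracle at $x_t$ to obtain $g_t$, and set $z_t=g_t$.\\
While $\tr[(uI-H_{t-1})^{-1}-u^{-1}I]>\rho^{-2}$, increase $u$ by $\rho^2$. Then set $u_t=u$ and $M_t=(u_tI-H_{t-1})^{-1}$.\\
Set $\theta_t=1$ if the following three tests hold, and $\theta_t=0$ otherwise:
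\begin{equation}\label{eq:tests}
\|z_t\|\le\tau,\qquad |\ip{z_t}{x_t-x_1}|\le\rho D,\qquad z_t^TM_tz_t\le\tfrac12.
\end{equation}\\
Set $H_t=H_{t-1}+\theta_tz_tz_t^T$, $V_t=V_{t-1}+\theta_t\|g_t\|^2$ and $x_{t+1}=\Pi_\Kc(x_t-D\theta_tg_t/\sqrt{V_t})$.
}
Output $\hat x=\sum_t\theta_tx_t/\sum_t\theta_t$, or $x_1$ if no round is accepted.
\end{algorithm}

The next proposition explains the third test. It is deterministic.

\begin{proposition}\label{prop:barrier}
Let $z_t$ be arbitrary vectors, and let $\theta_t\in\{0,1\}$ equal $1$ only if $z_t^TM_tz_t\le1/2$. Then $H_t\prec u_tI$ for all $t$, and
\begin{equation}\label{eq:structure}
M_t=u_t^{-1}I+N_t,\qquad u_t\ge s\rho^2,\qquad N_t\succeq0,\qquad \tr(N_t)\le\rho^{-2}.
\end{equation}
The barrier is increased at most $5\sum_t\theta_tz_t^TM_tz_t$ times. In particular,
\begin{equation}\label{eq:barrier}
\|H_n\|\le\rho^2\Big(s+5\sum_{t=1}^n\theta_tz_t^TM_tz_t\Big).
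\end{equation}
\end{proposition}

By \eqref{eq:structure}, the part $z^TN_tz$ of the score is at most an average of one-dimensional scores $\ip vz^2/\rho^2$ over unit vectors $v$. These vectors are determined before the current gradient is seen. Hence a clean gradient fails this part of the test about as rarely as it would fail a test in a single direction. Inequality \eqref{eq:barrier} shows that the same scores nevertheless control all directions at once.

\section{Theory}\label{sec:theory}

Section \ref{sec:upper} bounds the error of DT-SGD. Section \ref{sec:lower} gives lower bounds and locates the part of the upper bound that can still be improved.

\subsection{Convergence rate of DT-SGD}\label{sec:upper}

We allow any real budget $T>0$ and tune as follows. If $T<16s$, we output $x_1$. Otherwise we set $n=\lfloor T/2\rfloor$, which leaves room for the second call used in Section \ref{sec:center}. If $r>n$, then for the purpose of tuning we replace $(\sigma,r)$ by $(\sigma\sqrt{r/n},n)$. This preserves Assumption \ref{as:noise} and the value of $\sigma\sqrt r$. Given a bound $G$ for $\|\nabla f\|$ on $\Kc$, define
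\begin{equation}\label{eq:tuning}
\begin{gathered}
k=r+s,\qquad A=\sigma n^{1/p}k^{1-1/p},\qquad \tau=256\Big(\frac A{\sqrt k}+G\Big),\\
B^2=n\sigma^pr^{p/2}\tau^{2-p}+s\tau^2,\qquad \rho_0=512\Big(\frac As+G\Big)+\frac Bs.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:upper}
Let Assumptions \ref{as:noise} and \ref{as:adv} hold, and let $\hat x$ be the output of DT-SGD.
\begin{itemize}
\item[(i)] If $f$ is $G$-Lipschitz and $\rho=\rho_0+G\sqrt{n/s}$, then with probability at least $1-\delta$,
\[
f(\hat x)-f^*\lesssim D\,\Rc(T,s)+GD\sqrt{\frac sT}.
\]
\item[(ii)] If $f$ is $\beta$-smooth, $G=2\beta D$ and $\rho=\rho_0$, then with probability at least $1-\delta$,
\[
f(\hat x)-f^*\lesssim D\,\Rc(T,s)+\frac{\beta D^2(s+\sqrt r)}{T}.
\]
For $p=2$, the summand $\sqrt r$ can be omitted.
\end{itemize}
\end{theorem}

The proof is in Section \ref{sec:proof-upper}. Some comments are in order.
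\begin{itemize}
\item For $Q=0$, the quantity $r+\sqrt r\log(1/\delta)$ in \eqref{eq:old} is replaced by $r+\log(1/\delta)$. The noise term thus has the same order at confidence $1-e^{-r}$ as at constant confidence.
\item A fraction $\epsilon=Q/T$ of corrupted calls adds $\sigma D\epsilon^{1-1/p}$ to the noise term, with no dependence on $r$. This parallels the contamination term obtained by matrix depth in \cite{LW26}.
\item Consider the risk $f(x)=\E\,\phi(\ip xa,y)$, where $\phi$ is convex and $1$-Lipschitz in its first argument and $\Sigma=\E aa^T$ is finite. Here $p=2$, and we may take $G=\sigma=\|\Sigma\|^{1/2}$ and $\sigma^2r=\tr(\Sigma)$. Part (i) gives excess risk $O(D\sqrt{(\tr(\Sigma)+s\|\Sigma\|)/T})$ with no further assumption on the covariates.
\item Apart from the projection, a round costs $O(d^2)$ operations by the Sherman--Morrison formula, and an increase of the barrier costs one matrix inversion. On the event of the theorem there are at most $130s$ increases.
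\end{itemize}

\subsection{Minimax lower bounds}\label{sec:lower}

The hard instances below are known ones, from \cite{DLLO16,CTBJ22} for the noise term and from \cite{GKNS21} for the noiseless term; see also \cite{NY83,Liu25}. We include a proof so that the comparison is made in exactly our model.

\begin{theorem}\label{thm:lower}
Let $T$ be an integer, $\delta\le1/4$, $r+s\le T$ and $d\ge8T$. Write $\Rc=\Rc(T,s)$. There is a universal $c>0$ such that, for every possibly randomized procedure and each class below, some instance satisfying Assumptions \ref{as:noise} and \ref{as:adv} has $\Pb(f(\hat x)-f^*\ge c\Delta)\ge\delta$.
\begin{itemize}
\item[(i)] For $G$-Lipschitz convex functions on $\mathbb B(x_1,D)$, $\Delta=D\,[G\wedge(G/\sqrt T+\Rc)]$.
\item[(ii)] For $G$-Lipschitz, $\mu$-strongly convex functions on $\mathbb B(x_1,G/(2\mu))$, $\Delta=[G\wedge(G/\sqrt T+\Rc)]^2/\mu$.
\item[(iii)] For quadratics on $\R^d$ with Hessian $\mu I$ and $\|x_1-x^*\|\le D$, $\Delta=(\mu D\wedge\Rc)^2/\mu$.
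\end{itemize}
\end{theorem}

The proof is in Section \ref{sec:proof-lower}.

\begin{remark}
Taking $\mu=\beta\wedge(\Rc/D)$ in Part (iii) gives the lower bound $cD(\beta D\wedge\Rc)$ for $\beta$-smooth functions. So the noise term is optimal in both parts of Theorem \ref{thm:upper}, whenever it is below the trivial error of $x_1$.
\end{remark}

\begin{remark}\label{rem:gap}
Suppose that $r+s\le T$ and $G^2\le\sigma^2(1+r/s)$. Then $G\sqrt{s/T}\le\Rc$, and DT-SGD attains the rate in Theorem \ref{thm:lower}(i). This covers the example above. For larger $G$, the term $GD\sqrt{s/T}$ may exceed the lower bound by a factor of up to $\sqrt s$. The next section addresses this case.
\end{remark}

\section{Center based approach}\label{sec:center}

The loss in Remark \ref{rem:gap} arises because $H_t$ accumulates the signal $\nabla f(x_t)$ together with the noise. A large signal raises the barrier and leaves room for outliers below it. We therefore adopt a two-stage rule in the spirit of \cite{LW26}: we first obtain a center, and then threshold the deviation from it.

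\subsection{Grouped calls and centered thresholding}

A group of two calls suffices. The first answer serves as the center. It need not be accurate in norm, because the scores $z^TN_tz$ involve only directional moments. It must be bounded, so that it cannot hide an outlier in the second answer. This gives Algorithm \ref{alg:cdt}, called CDT-SGD.

\begin{algorithm}[h]
\caption{CDT-SGD, with an additional threshold $\Gamma$}\label{alg:cdt}
In round $t$, call the oracle twice at $x_t$. Let $c_t$ be the first answer and $g_t$ the second, and set $z_t=g_t-c_t$.\\
Set $\theta_t=1$ if $\|c_t\|\le\Gamma$ and the tests \eqref{eq:tests} hold, and $\theta_t=0$ otherwise.\\
Carry out the initialization, the barrier step, the updates and the output as in Algorithm \ref{alg:dt}.
\end{algorithm}

\begin{theorem}\label{thm:center}
Let Assumptions \ref{as:noise} and \ref{as:adv} hold, and let $f$ be $G$-Lipschitz. Use the tuning of Section \ref{sec:upper} with $\Gamma=G+8\sigma\sqrt r$ and $\rho=\rho_0+\Gamma$. With probability at least $1-\delta$, the output of CDT-SGD satisfies
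\[
f(\hat x)-f^*\lesssim D\,\Rc(T,s)+\frac{GD}{\sqrt T}+\frac{(G+\sigma\sqrt r)Ds}{T}.
\]
\end{theorem}

The proof is in Section \ref{sec:proof-upper}.

\begin{remark}\label{rem:minimax}
The last term is at most the sum of the other two when $s\le\sqrt T$. Also, $x_1$ always has error at most $GD$. Hence, under the conditions of Theorem \ref{thm:lower}, if either $s\le\sqrt T$ or $G^2\le\sigma^2(1+r/s)$, the minimax error at confidence $1-\delta$ is of order
\[
D\cdot\min\left\{G,\ \frac G{\sqrt T}+\sigma\left(\frac{r+\log(1/\delta)+Q}{T}\right)^{1-1/p}\right\}.
\]
\end{remark}

\subsection{Strongly convex objectives}

Restarting on balls of decreasing radius, as in \cite{HK14}, transfers these bounds to strongly convex functions. Let
\[
\Ec(T,s)=\Rc(T,s)+\min\left\{G\sqrt{\frac sT},\ \frac G{\sqrt T}+\frac{(G+\sigma\sqrt r)s}{T}\right\}.
\]

\begin{theorem}\label{thm:strong}
Let Assumptions \ref{as:noise} and \ref{as:adv} hold, and let $f$ be $\mu$-strongly convex. The restarted procedures of Section \ref{sec:proof-strong} satisfy the following with probability at least $1-\delta$.
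\begin{itemize}
\item[(i)] If $f$ is $G$-Lipschitz, then $f(\hat x)-f^*\lesssim\Ec(T,s)^2/\mu$ after at most $T$ calls.
\item[(ii)] If $f$ is $\beta$-smooth, then $f(\hat x)-f^*\lesssim\Rc(T,s)^2/\mu$ after at most $T+C(\beta/\mu)J(s+J+\sqrt r)$ calls. Here $J=\lceil\log_2(2+\mu D/\Rc(T,s))\rceil$ and $C$ is universal.
\end{itemize}
\end{theorem}

\begin{remark}
Together with the trivial bound $G^2/(2\mu)$, Part (i) matches Theorem \ref{thm:lower}(ii) in the range of Remark \ref{rem:minimax}. Part (ii) matches Theorem \ref{thm:lower}(iii) once $T$ exceeds the additive overhead and $\Rc\le\mu D$. For $p=2$, $Q=0$ and noise covariance at most $\Sigma$, it gives
\[
\|\hat x-x^*\|\lesssim\frac1\mu\sqrt{\frac{\tr(\Sigma)+\|\Sigma\|\log(4/\delta)}{T}}.
\]
This extends the rate of \cite{LM19} from mean estimation to all smooth and strongly convex problems.
\end{remark}

\section{Discussions}\label{sec:discussion}

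We have shown that effective dimension, confidence and contamination enter the optimal noise term of SCO additively, as they do in mean estimation. The factor $\sqrt r$ in \eqref{eq:old} is therefore not intrinsic to the problem.

The results have three limitations. First, our Lipschitz bounds need not match when both $s>\sqrt T$ and $G^2>\sigma^2(1+r/s)$. Second, the procedures are not accelerated, and we do not claim that the $1/T$ term of Theorem \ref{thm:upper}(ii) or the overhead in Theorem \ref{thm:strong}(ii) is optimal. Third, they store a $d\times d$ matrix, whereas clipped SGD needs only $O(d)$ memory. Our optimality statements concern the number of oracle calls.

\section{Proofs of technical results}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:barrier}}

\begin{proof}
For $0\preceq H\prec uI$, define
\[
\varphi(u,H)=-\log\det(I-H/u)\ge0,\qquad N=(uI-H)^{-1}-u^{-1}I\succeq0.
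\]
Initially $\varphi=0$. Suppose that $z$ is accepted, with $q=z^T(uI-H)^{-1}z\le1/2$. Then $H+zz^T\prec uI$, and the matrix determinant lemma gives
\[
\varphi(u,H+zz^T)-\varphi(u,H)=-\log(1-q)\le2q.
\]
Next consider an increase of $u$, which happens only if $\tr(N)>\rho^{-2}$. If $\lambda_i$ are the eigenvalues of $H$, those of $N$ are $\nu_i=\lambda_i/(u(u-\lambda_i))$. Since $u\ge s\rho^2\ge\rho^2$,
\[
\varphi(u,H)-\varphi(u+\rho^2,H)=\sum_i\log\Big(1+\frac{u\rho^2\nu_i}{u+\rho^2}\Big)\ge\log\Big(1+\frac{\rho^2\tr(N)}2\Big)\ge\log\frac32>\frac25.
\]
As $\varphi$ stays nonnegative, the number of increases is at most $5\sum_t\theta_tz_t^TM_tz_t$. In particular each while-loop stops, and its stopping condition gives \eqref{eq:structure}. Finally, $\|H_n\|\le u_n$ gives \eqref{eq:barrier}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:upper} and \ref{thm:center}}\label{sec:proof-upper}

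We treat the two procedures together by setting $c_t=0$ and $\Gamma=0$ for DT-SGD. Then $z_t=g_t-c_t$ in both cases, and every accepted round has $\|c_t\|\le\Gamma$. Write
\[
S=\sum_{t=1}^n\theta_t\big(f(x_t)-f^*\big),\qquad w_t=\frac{x_t-x^*}{D},
\]
and note that $\|w_t\|\le2$.

\subsubsection{Useful lemmas}

\begin{lemma}\label{lem:conc}
Let $Y_1,\dots,Y_n$ be adapted to a filtration, with $|Y_t|\le b$, and let $\E_t$ denote expectation given the past of $Y_t$. For $\ell>0$, with probability at least $1-e^{-\ell}$,
\[
\sum_tY_t\le\sum_t\Big(\E_tY_t+\frac{\E_tY_t^2}{b}\Big)+b\ell.
\]
If all $Y_t\ge0$, the right side is at most $2\sum_t\E_tY_t+b\ell$.
\end{lemma}

\begin{proof}
Since $e^x\le1+x+x^2$ for $x\le1$, we have $\E_te^{Y_t/b}\le\exp(\E_tY_t/b+\E_tY_t^2/b^2)$. Apply Markov's inequality to the resulting supermartingale.
\end{proof}

The next lemma uses Gaussian averaging, a device also used in \cite{CTBJ22}.

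\begin{lemma}\label{lem:weak}
If $\E|\ip v\zeta|^p\le\kappa^p\|v\|^p$ for all $v$, then $\E\|\zeta\|_N^p\le2\kappa^p\tr(N)^{p/2}$ for every $N\succeq0$.
\end{lemma}

\begin{proof}
Let $Z\sim\mathcal N(0,N)$ be independent of $\zeta$. The $p$-th absolute moment of a standard normal variable is at least $(2/\pi)^{p/2}\ge1/2$. Hence
\[
\tfrac12\E\|\zeta\|_N^p\le\E|\ip Z\zeta|^p\le\kappa^p\,\E\|Z\|^p\le\kappa^p\tr(N)^{p/2}.\qedhere
\]
\end{proof}

\subsubsection{Deterministic analysis}

\begin{lemma}\label{lem:det}
Suppose that $\|\nabla f\|\le G$ on $\Kc$ and $\rho\ge\Gamma+G$. Let $a_t=\theta_t\ip{\nabla f(x_t)-g_t}{w_t}$, and let $\psi$ be the projection of $\R$ onto $[-4\rho,4\rho]$. For any sequence of oracle answers,
\[
\frac SD\le3\sqrt{2n\Gamma^2+2\tr(H_n)}+\sum_t\psi(a_t)+\frac{\|H_n\|}{4\rho}.
\]
\end{lemma}

\begin{proof}
By convexity, $S\le\sum_t\theta_t\ip{g_t}{x_t-x^*}+D\sum_ta_t$. For the first sum we use the usual argument for adaptive step sizes \cite{DHS11}. Since $x^*\in\Kc$ and $\Pi_\Kc$ is nonexpansive,
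\[
\theta_t\ip{g_t}{x_t-x^*}\le\frac{\sqrt{V_t}}{2D}\big(\|x_t-x^*\|^2-\|x_{t+1}-x^*\|^2\big)+\frac{D(V_t-V_{t-1})}{2\sqrt{V_t}}.
\]
The sequence $V_t$ is nondecreasing and $\|x_t-x^*\|\le2D$, so the first terms sum to at most $2D\sqrt{V_n}$. The second terms sum to at most $D\sqrt{V_n}$. Moreover, $g_t=c_t+z_t$ gives $V_n\le2n\Gamma^2+2\tr(H_n)$.

For the second sum, let $v=(x_1-x^*)/D$, so that $\|v\|\le1$. In an accepted round,
\[
|a_t|\le2\|\nabla f(x_t)-c_t\|+\frac{|\ip{z_t}{x_t-x_1}|}{D}+|\ip{z_t}v|\le3\rho+|\ip{z_t}v|\le4\rho+\frac{\ip{z_t}v^2}{4\rho}.
\]
Therefore $a_t\le\psi(a_t)+\theta_t\ip{z_t}v^2/(4\rho)$ in every round. Summing and using $v^TH_nv\le\|H_n\|$ finishes the proof.
\end{proof}

\subsubsection{A general bound for $S$}

Let $m_t=\nabla f(x_t)$ for DT-SGD and $m_t=0$ for CDT-SGD. Put $W=\sum_t\theta_t\|m_t\|^2$.

\begin{theorem}\label{thm:general}
Let Assumptions \ref{as:noise} and \ref{as:adv} hold, with $r\le n$, $s\le n/4$ and $\|\nabla f\|\le G$ on $\Kc$. Use \eqref{eq:tuning} and any fixed $\rho\ge\rho_0+\Gamma$, where $\Gamma=G+8\sigma\sqrt r$ for CDT-SGD. With probability at least $1-\delta$,
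\[
\sum_t\theta_t\ge\frac n4\qquad\text{and}\qquad S\le D\Big(5\sqrt n\,\Gamma+58s\rho+\frac{8W}{\rho}\Big).
\]
\end{theorem}

\begin{proof}
Let $\ell=\log(4/\delta)$, so that $s=\ell+Q$. We have $\sigma k/A=(k/n)^{1/p}$ and $1\le s\le k\le2n$. From these facts and \eqref{eq:tuning},
\begin{equation}\label{eq:ratios}
\frac{\sigma\sqrt r}{\tau}\le\frac1{256}\Big(\frac kn\Big)^{1/p},\qquad
\frac\sigma\rho\le\frac1{512}\,\frac sk\Big(\frac kn\Big)^{1/p}\le\frac1{512}\Big(\frac sn\Big)^{1/p},
\end{equation}
and
\begin{equation}\label{eq:sizes}
\tau^2\le\frac{s\rho^2}4,\qquad G\le\frac\tau2\wedge\frac\rho4,\qquad \Gamma+G\le\rho,\qquad 2A\le s\rho,\qquad B\le s\rho.
\end{equation}

Let $\E_t$ and $\Pb_t$ be conditional on everything before round $t$. This history determines $x_t$, $m_t$, $w_t$ and $M_t$. A superscript $\circ$ marks the value a quantity would take if the clean answers were used in round $t$, with the same history. The clean and actual values coincide in all but at most $Q$ rounds.

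Write $g_t^\circ=\nabla f(x_t)+\xi_t$ and $z_t^\circ=m_t+\zeta_t$. Here $\zeta_t$ is $\xi_t$ for DT-SGD, and the difference of the two noise vectors for CDT-SGD. By Minkowski's inequality, Lemma \ref{lem:weak} and \eqref{eq:structure},
\begin{equation}\label{eq:moments}
\E_t|\ip v{\zeta_t}|^p\le(2\sigma\|v\|)^p,\qquad \E_t\|\zeta_t\|^p\le(2\sigma\sqrt r)^p,\qquad \E_t\|\zeta_t\|_{N_t}^p\le(4\sigma/\rho)^p.
\end{equation}
We apply Lemma \ref{lem:conc} four times, each with failure probability $\delta/4$.

\medskip\noindent\emph{Step 1: the number of accepted rounds.}
Let $E_t$ be the event that $z_t^\circ$ fails one of the tests \eqref{eq:tests}. If $\|z_t^\circ\|\le\tau$, then $\|z_t^\circ\|^2/u_t\le1/4$, so the third test can fail only if $\|z_t^\circ\|_{N_t}>1/2$. Also, $\|m_t\|\le G$ and $\|m_t\|_{N_t}\le\|m_t\|/\rho\le1/4$. Thus $E_t$ implies at least one of
\[
\|\zeta_t\|>\frac\tau2,\qquad |\ip{\zeta_t}{x_t-x_1}|>\frac{\rho D}2,\qquad \|\zeta_t\|_{N_t}>\frac14.
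\]
Markov's inequality, \eqref{eq:ratios} and \eqref{eq:moments} give
\begin{equation}\label{eq:flag}
\Pb_t(E_t)\le\Big(\frac{4\sigma\sqrt r}\tau\Big)^p+\Big(\frac{4\sigma}\rho\Big)^p+\Big(\frac{16\sigma}\rho\Big)^p\le\frac k{16n}\le\frac18.
\end{equation}
Markov's inequality also gives $\Pb_t(\|c_t^\circ\|>\Gamma)\le1/8$. Hence $\E_t(1-\theta_t^\circ)\le1/4$, and Lemma \ref{lem:conc} yields $\sum_t(1-\theta_t^\circ)\le n/2+\ell$. It follows that $\sum_t\theta_t\ge n/2-\ell-Q\ge n/4$.

\medskip\noindent\emph{Step 2: the trace of $H_n$.}
If $\theta_t^\circ=1$, then $\|\zeta_t\|\le2\tau$. So $Y_t=\theta_t^\circ\|\zeta_t\|^2$ lies in $[0,4\tau^2]$, and
\[
\E_tY_t\le(2\tau)^{2-p}\,\E_t\|\zeta_t\|^p\le4\sigma^pr^{p/2}\tau^{2-p}.
\]
An uncorrupted round adds at most $2\theta_t\|m_t\|^2+2Y_t$ to the trace, and a corrupted round adds at most $\tau^2$. By Lemma \ref{lem:conc},
\begin{equation}\label{eq:trace}
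\tr(H_n)\le2W+16n\sigma^pr^{p/2}\tau^{2-p}+(8\ell+Q)\tau^2\le2W+16B^2\le2W+16s^2\rho^2.
\end{equation}

\medskip\noindent\emph{Step 3: the spectral norm of $H_n$.}
If $\theta_t^\circ=1$, then $\|\zeta_t\|_{N_t}\le1/\sqrt2+1/4<1$. So $Y_t=\theta_t^\circ\|\zeta_t\|_{N_t}^2$ lies in $[0,1]$, and $\E_tY_t\le(4\sigma/\rho)^p\le s/n$. An accepted corrupted round has $\|z_t\|_{N_t}^2\le1/2$. By Lemma \ref{lem:conc},
\[
\sum_t\theta_t\|z_t\|_{N_t}^2\le\frac{2W}{\rho^2}+2(2s+\ell)+\frac Q2\le\frac{2W}{\rho^2}+6s.
\]
Combining this with \eqref{eq:structure}, \eqref{eq:trace} and $s\ge1$, we get
\begin{equation}\label{eq:scores}
\sum_t\theta_tz_t^TM_tz_t\le\frac{\tr(H_n)}{s\rho^2}+\frac{2W}{\rho^2}+6s\le\frac{4W}{\rho^2}+22s.
\end{equation}
Proposition \ref{prop:barrier} now gives
\begin{equation}\label{eq:spectral}
\|H_n\|\le111s\rho^2+20W.
\end{equation}

\medskip\noindent\emph{Step 4: the truncated noise.}
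We have
\[
a_t^\circ=-\mathbf 1\{\|c_t^\circ\|\le\Gamma\}\,(1-\mathbf 1_{E_t})\,\ip{\xi_t}{w_t}.
\]
The center $c_t^\circ$ is determined before the call that produces $\xi_t$. Therefore $\mathbf 1\{\|c_t^\circ\|\le\Gamma\}\ip{\xi_t}{w_t}$ has conditional mean zero. H\"older's inequality and \eqref{eq:flag} give
\[
|\E_ta_t^\circ|\le\E_t\big[\mathbf 1_{E_t}|\ip{\xi_t}{w_t}|\big]\le2\sigma\Big(\frac kn\Big)^{1-1/p}=\frac{2A}n.
\]
For every real $a$, both $|\psi(a)-a|$ and $\psi(a)^2/(4\rho)$ are at most $|a|^p(4\rho)^{1-p}$. Since $\E_t|a_t^\circ|^p\le(2\sigma)^p$, we obtain from \eqref{eq:ratios} and \eqref{eq:sizes} that
\[
\E_t\psi(a_t^\circ)+\frac{\E_t\psi(a_t^\circ)^2}{4\rho}\le\frac{2A}n+8\rho\Big(\frac\sigma{2\rho}\Big)^p\le\frac{2s\rho}n.
\]
A corrupted round changes $\psi(a_t)$ by at most $8\rho$. Lemma \ref{lem:conc} with $b=4\rho$ therefore yields
\begin{equation}\label{eq:noise}
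\sum_t\psi(a_t)\le2s\rho+4\rho\ell+8\rho Q\le10s\rho.
\end{equation}

Finally, \eqref{eq:trace} and $2\sqrt W\le s\rho+W/\rho$ imply
\[
3\sqrt{2n\Gamma^2+2\tr(H_n)}\le5\sqrt n\,\Gamma+6\sqrt W+17s\rho\le5\sqrt n\,\Gamma+20s\rho+\frac{3W}\rho.
\]
Inserting this bound, \eqref{eq:spectral} and \eqref{eq:noise} into Lemma \ref{lem:det} proves the theorem.
\end{proof}

\subsubsection{Completion of the proof}

\begin{proof}
If $T<16s$, the output $x_1$ has error at most $GD$ in the Lipschitz case and $\beta D^2/2$ in the smooth case. All the claimed bounds then hold.

Otherwise $n\ge T/4\ge4s$, and Theorem \ref{thm:general} applies with the values of $(\sigma,r)$ used for tuning. On its event, Jensen's inequality gives $f(\hat x)-f^*\le4S/n$. Whether or not $(\sigma,r)$ was replaced, we have $A/n\lesssim\Rc(T,s)$, where $\Rc$ refers to the original parameters. The replacement does not increase $r$.

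Since $n\sigma^pr^{p/2}\le k(A/\sqrt k)^p\le k\tau^p$, we have $B^2\le2k\tau^2$. Hence
\begin{equation}\label{eq:srho}
s\rho_0\lesssim A+G(s+\sqrt r).
\end{equation}
For $p=2$, we have $B^2=n\sigma^2r+s\tau^2\lesssim A^2+sG^2$, so the summand $\sqrt r$ is not needed in \eqref{eq:srho}. There are three cases.

\emph{Theorem \ref{thm:upper}(i).} Here $\Gamma=0$ and $W\le nG^2\le s\rho^2$, so $S\lesssim Ds\rho$. By \eqref{eq:srho} and $r,s\le n$, we have $s\rho\lesssim A+G\sqrt{ns}$. Dividing by $n$ gives the claim.

\emph{Theorem \ref{thm:upper}(ii).} Since $\nabla f(x^*)=0$, we have $\|\nabla f\|\le2\beta D=G$ on $\Kc$. Smoothness also gives $\|\nabla f(x)\|^2\le2\beta(f(x)-f^*)$, so $W\le2\beta S$. As $\rho\ge1024\beta D$, Theorem \ref{thm:general} yields $S\le58Ds\rho+S/64$. Thus $S\le59Ds\rho_0$, and \eqref{eq:srho} gives the claim.

\emph{Theorem \ref{thm:center}.} Here $W=0$ and $\Gamma\ge G$. By \eqref{eq:srho} and $r\le n$, we have $S\lesssim D(A+\sqrt n\,\Gamma+s\Gamma)$. The claim follows because $\Gamma/\sqrt n\lesssim G/\sqrt T+\Rc(T,s)$.

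In each case $W\le s\rho^2$. By \eqref{eq:scores} and Proposition \ref{prop:barrier}, the barrier is increased at most $130s$ times.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:proof-lower}

\begin{proof}
Take $x_1=0$. We use two families of instances, each indexed by a uniformly random sign vector $\omega\in\{-1,1\}^{d_0}$ placed in the first $d_0$ coordinates. Signs are revealed during the interaction, and the answers depend only on the revealed signs. Given everything revealed and the randomness of the procedure, the remaining signs are independent and uniform. A lower bound on the failure probability for random $\omega$ implies the same bound for some fixed $\omega$.

\medskip\noindent\emph{The noise term.}
Let $d_0\le r$, $\alpha\in(0,1/2]$ and $0<b\le\sigma\alpha^{1-1/p}/2$. Let $Y=0$ with probability $1-\alpha$. Otherwise let $Y=(b\sqrt{d_0}/\alpha)\,\omega_ie_i$, where $i$ is uniform on $\{1,\dots,d_0\}$. Then $m=\E Y=b\omega/\sqrt{d_0}$ has norm $b$. For a unit vector $v$, we have $\sum_{i\le d_0}|v_i|^p\le d_0^{1-p/2}$. Hence
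\[
\E|\ip vY|^p\le b^p\alpha^{1-p}\le(\sigma/2)^p,\qquad \E\|Y\|^p\le(\sigma\sqrt r/2)^p.
\]
So $Y-m$ satisfies Assumption \ref{as:noise}. Let $f(x)=\ip mx$, and answer each call with an independent copy of $Y$. A sign is revealed when the procedure receives a nonzero answer in its coordinate. Consider three choices of parameters.
\begin{itemize}
\item Let $d_0=\lfloor r\rfloor$ and $\alpha=d_0/(4T)$. By Markov's inequality, at most $d_0/2$ signs are revealed with probability at least $1/2$.
\item Let $d_0=1$ and $\alpha=\log(1/(2\delta))/(2T)$. No sign is revealed with probability $(1-\alpha)^T\ge e^{-2\alpha T}=2\delta$.
\item If $Q\ge1$, let $d_0=1$ and $\alpha=Q/(2T)$, and let the adversary replace the first $Q$ nonzero copies of $Y$ by zero. No sign is revealed with probability at least $1/2$.
\end{itemize}
Take the choice with the largest $\alpha$. Since $\log(1/(2\delta))\ge\frac14\log(4/\delta)$, it has $\alpha\ge(r+s)/(24T)$, and so $\sigma\alpha^{1-1/p}\gtrsim\Rc$.

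Let $U\subseteq\{1,\dots,d_0\}$ index the unrevealed signs. By symmetry, with probability at least $\delta$,
\begin{equation}\label{eq:bad}
|U|\ge d_0/2\qquad\text{and}\qquad\ip{m_U}{\hat x_U}\ge0.
\end{equation}
On $\mathbb B(0,D)$, this event gives $f(\hat x)-f^*\ge Db(1-1/\sqrt2)$. For Part (i), take $b=G\wedge(\sigma\alpha^{1-1/p}/2)$.

Now add $\mu\|x\|^2/2$ to $f$ and $\mu x$ to each answer. This gives the procedure no further information. The minimizer becomes $-m/\mu$, and on the event \eqref{eq:bad},
\[
f(\hat x)-f^*=\frac\mu2\Big\|\hat x+\frac m\mu\Big\|^2\ge\frac{\|m_U\|^2}{2\mu}\ge\frac{b^2}{4\mu}.
\]
Take $b=(G/2)\wedge(\sigma\alpha^{1-1/p}/2)$ for Part (ii), and $b=\mu D\wedge(\sigma\alpha^{1-1/p}/2)$ for Part (iii). These choices meet the constraints of the respective classes, and Part (iii) is proved.

\medskip\noindent\emph{The noiseless term.}
Let $d_0=8T$ and $f(x)=G\max_{i\le d_0}\omega_ix_i$. The oracle returns $G\omega_ie_i$ for the smallest maximizing index $i$, without noise. At a query $x$, reveal the unknown signs in decreasing order of $|x_i|$, breaking ties in favor of smaller indices. Stop when one of them satisfies $\omega_ix_i\ge0$, or when none is left. The revealed signs then determine the answer.

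Each query reveals at most two new signs in expectation. So with probability at least $1/2$, some sign is still unknown at the end. It follows that $f(\hat x)\ge0$ with probability at least $1/4\ge\delta$, while the minimum over $\mathbb B(0,D)$ is $-GD/\sqrt{d_0}$.

For Part (ii), use $(G/2)\max_{i\le d_0}\omega_ix_i+\mu\|x\|^2/2$ instead. This function is $G$-Lipschitz on $\mathbb B(0,G/(2\mu))$. It is nonnegative at $\hat x$ with probability at least $1/4$, and it equals $-G^2/(8\mu d_0)$ at the feasible point $-G\omega/(2\mu d_0)$.

Choosing the harder of the two families proves Parts (i) and (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:strong}}\label{sec:proof-strong}

\begin{proof}
Let $C_1\ge1$ be a constant valid in Theorems \ref{thm:upper} and \ref{thm:center}. Let $F=\Ec$ in Part (i) and $F=\Rc$ in Part (ii). Put
\[
D_0=\frac{128C_1F(T,s)}\mu,\qquad D_i=2^iD_0,\qquad J=\Big\lceil\log_2\Big(2+\frac{\mu D}{F(T,s)}\Big)\Big\rceil,
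\]
so that $D_{J-1}\ge D$.

Run stages $i=J-1,\dots,0$ in this order. The first starts from $x_1$, and each later one starts from the previous output. Stage $i$ uses radius $D_i$, failure probability $2^{-i-1}\delta$ and budget $T_i=(3/4)^iT/4$. Its value of $s$ is $s_i=s+(i+1)\log2\le(i+2)s$. In Part (i), it runs whichever of the two procedures has the smaller bound. In Part (ii), it runs DT-SGD with $16C_1(\beta/\mu)(s_i+\sqrt r)$ additional calls.

For $a,b\ge1$, the definitions give $F(T/a,bs)\le ab\,F(T,s)$. Therefore
\[
F(T_i,s_i)\le4(i+2)(4/3)^iF(T,s)\le8\cdot2^iF(T,s)=\frac{\mu D_i}{16C_1}.
\]
In Part (ii), the additional calls make the term involving $\beta$ in Theorem \ref{thm:upper}(ii) contribute at most $\mu D_i^2/16$.

Suppose that stage $i$ starts within distance $D_i$ of $x^*$. Conditionally on the past, its output then has error at most $\mu D_i^2/8$ with probability at least $1-2^{-i-1}\delta$. By strong convexity, this output is within distance $D_i/2$ of $x^*$, as the next stage requires. By induction and a union bound, the final error is at most $\mu D_0^2/8\lesssim F(T,s)^2/\mu$ with probability at least $1-\delta$.

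The budgets $T_i$ sum to at most $T$. The additional calls in Part (ii) sum to $O((\beta/\mu)J(s+J+\sqrt r))$.
\end{proof}

\end{document}
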